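\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\SSS}{{\cal S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^{\sf T}}
\begin{document}

\begin{center}
{\LARGE\bf Bounding $A(20,8)$ by hand}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
Write $A(n,d)$ for the largest size of a binary code of length $n$ and minimum
distance at least $d$. Gijswijt, Mittelmann, and Schrijver obtained
$A(20,8)=256$ from a large semidefinite program. We give short proofs, without a
computer, of a part of this theorem. The sharp bound $256$ is proved for three
classes of codes with even distances. They include the distance invariant codes
and the orthogonal arrays of strength $3$. For arbitrary codes we prove
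$A(20,8)\leq 266$. The full theorem is not recovered.

The method uses three positive semidefinite matrices whose entries are
polynomials of degree at most $4$ in the distance. They are evaluated at explicit
weights, where the weight of a word is read off from the words at distance at
least $16$ from it.

}

\section{Introduction}

A {\em code} of length $n$ is a subset of $\{1,-1\}^n$, and its elements are
{\em words}. The {\em distance} $d(x,y)$ counts the positions in which $x$ and
$y$ differ. In an {\em $(n,d)$-code}, distinct words are at distance at least
$d$, and $A(n,d)$ is the largest size of such a code. A code is {\em even} if all
its distances are even.

Shortening the extended Golay code four times gives $A(20,8)\geq 256$. Best,
Brouwer, MacWilliams, Odlyzko, and Sloane [1] proved $A(21,8)=512$ by adding to
Delsarte's linear program [3] a constraint on the numbers of words at large
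distances. Length $20$ turned out to be harder. Schrijver [8] obtained
$A(20,8)\leq 274$ from a semidefinite program on triples of words, and Gijswijt,
Mittelmann, and Schrijver [4] reached $256$ with quadruples. A second proof
follows from \"Osterg\aa rd's result $A(18,8)=64$ [7]. Both proofs of the value
$256$ depend on a computer, and we know of none that does not.

This paper is an attempt at such a proof, and it succeeds only in part. We prove
the following two theorems.

\begin{theorem}\label{sharp}
An even $(20,8)$-code $C$ has at most $256$ words if one of the following holds.
\begin{itemize}
\item[\rm(a)] No distance exceeds $16$, and each word has at most one word at
distance $16$.
\item[\rm(b)] For each $d\in\{16,18,20\}$, the number of words at distance $d$
from $x$ is the same for all $x\in C$.
\item[\rm(c)] $C$ is an orthogonal array of strength $3$, that is, on any three
positions all eight patterns occur equally often.
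\end{itemize}
\end{theorem}

\begin{theorem}\label{general}
$A(20,8)\leq 266$.
\end{theorem}

Condition (b) holds for every distance invariant code. It also holds for all the
optimal codes described by Brouwer and Polak [2]. In their fifteen codes with
distances divisible by $4$, each word has five words at distance $16$. In their
example with distances $10$ and $14$, each word has one.

What we do {\em not} exclude is an even code of size between $257$ and $266$ that
satisfies none of (a), (b), (c). For that case one still needs [4] or [7]. We
also do not treat the bounds that [4] gives for other values of $n$ and $d$.

The tools are Delsarte's inequalities [3], used with weights and with vector
labels as in Lov\'asz's bound [5]. The idea of squaring a linear form in both the
words and the pairs of words of a code is taken from [4]. Here it enters through
one explicit family of squares, in Section \ref{lower}. No block diagonalization
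or numerical optimization is used, and the proofs are self-contained.

Section \ref{prelim} introduces the three matrices. Theorem \ref{sharp} is proved
in Sections \ref{coord} and \ref{rest}, and Theorem \ref{general} in Section
\ref{words}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Replacing the last entry of each word by the product of the other entries turns a
$(20,8)$-code into an even $(20,8)$-code of the same size. So from now on $C$ is
a nonempty even $(20,8)$-code, and $M:=|C|$. The letters $x,y,z$ denote words of
$C$, and $S$ denotes a set of positions. We write $[\,\cdot\,]$ for the
$0,1$ truth value of a statement, and $\one$ for the all-one function on $C$.
For $u:C\to\oR$ put
\[
x_S:=\prod_{i\in S}x_i,\qquad
\widehat u(S):=\sum_x u(x)x_S,\qquad
E_r(u):=\sum_{|S|=r}\widehat u(S)^2 .
\]

\subsection{The matrices $X$, $Y$, and $Z$}

Let $s:=\frac14\langle x,y\rangle=5-\frac12d(x,y)$. The sums
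$K_r:=\sum_{|S|=r}x_Sy_S$ are the Krawtchouk polynomials (cf.\ [6]). From the
recurrence $(r+1)K_{r+1}=4sK_r-(21-r)K_{r-1}$ one finds
\[
K_1=4s,\quad K_2=8s^2-10,\quad K_3=\tfrac13(32s^3-116s),\quad
K_4=\tfrac13(32s^4-224s^2)+45 .
\]
Let $X,Y,Z$ be the $C\times C$ matrices with entries
\begin{align*}
X(x,y)&:=\tfrac1{64}(K_4+19)=\tfrac16(s^2-1)(s^2-6),\\
Y(x,y)&:=\tfrac18(K_2+2)=s^2-1,\\
Z(x,y)&:=\tfrac1{64}(K_3+7K_1)=\tfrac16s(s^2-1).
\end{align*}
Their values are listed in Table 1.

\begin{center}
\begin{tabular}{|c||r|r|r|r|r|r|r|r|}
\hline
$d(x,y)$&0&8&10&12&14&16&18&20\\
\hline\hline
$X$&76&0&1&0&$-1$&4&25&76\\
$Y$&24&0&$-1$&0&3&8&15&24\\
$Z$&20&0&0&0&$-1$&$-4$&$-10$&$-20$\\
\hline
\end{tabular}

\medskip
{\bf Table 1.} The entries of $X$, $Y$, and $Z$
\end{center}

By the definition of $K_r$, for all $u,v:C\to\oR$:
\begin{align}
u\T Xu&=\tfrac{19}{64}\,\widehat u(\emptyset)^2+\tfrac1{64}E_4(u),\label{X}\\
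u\T Yv&=\tfrac14\,\widehat u(\emptyset)\widehat v(\emptyset)
 +\tfrac18\sum_{|S|=2}\widehat u(S)\widehat v(S),\label{Y}\\
u\T Zu&=\tfrac7{64}E_1(u)+\tfrac1{64}E_3(u).\label{Z}
\end{align}
If all distances are below $16$, then $X+Y+2Z=140I$. Taking $u=v=\one$ gives
$140M\geq\frac{35}{64}M^2$. Hence
\begin{equation}\label{nofar}
\text{if all distances in $C$ are below $16$, then $M\leq256$.}
\end{equation}
This is an instance of Delsarte's bound. All the difficulty comes from the larger
distances.

\subsection{Far pairs}

Call $\{x,y\}$ a {\em $d$-pair} if $d(x,y)=d$, and a {\em far pair} if moreover
$d\geq16$. Its {\em agreement set} is $\{i\mid x_i=y_i\}$. If $\{x,y\}$ and
$\{x,y'\}$ are distinct far pairs with agreement sets $S$ and $S'$, then
$|S\triangle S'|=d(y,y')\geq8$. So $S$ and $S'$ are disjoint sets of size $4$.
In particular, a word in an $18$-pair or a $20$-pair is in no other far pair.

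Let $\SSS(x)$ be the collection of agreement sets of the $16$-pairs containing
$x$. Let $F(x)$ be their union, and let $k(x):=|\SSS(x)|$. Thus $|F(x)|=4k(x)$
and $k(x)\leq5$.

Let $\{x,y\}$ be a far pair with agreement set $S$, and let $z$ agree with $x$ in
exactly $j$ positions of $S$. Then $d(x,z)+d(y,z)=20+|S|-2j$. For $z\neq x,y$
both distances are even and at least $8$, which leaves the possibilities of
Table 2.

\begin{center}
\begin{tabular}{|c||l|l|l|}
\hline
$j$&$16$-pair&$18$-pair&$20$-pair\\
\hline\hline
0&$(8,16),\ (10,14),\ (12,12)$&$(8,14),\ (10,12)$&$(8,12),\ (10,10)$\\
1&$(8,14),\ (10,12)$&$(8,12),\ (10,10)$&\\
2&$(8,12),\ (10,10)$&$(8,10)$&\\
3&$(8,10)$&&\\
4&$(8,8)$&&\\
\hline
\end{tabular}

\medskip
{\bf Table 2.} The distances from a third word to a far pair, up to order
\end{center}

\begin{proposition}\label{pair}
Let $x,y,S,z,j$ be as above, with $z\neq x,y$.
\begin{itemize}
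\item[\rm(i)] Suppose that $|S|=4$ and $z_S\neq x_S$, or that $|S|=2$ and
$z_S=x_S$. Then $z$ is at distance $10$ or $14$ from one of $x,y$.
\item[\rm(ii)] If $|S|=4$, then
\[
[z_S\neq x_S]+Y(x,z)+Y(y,z)\leq
\begin{cases}
2(1+j)&\text{if $d(x,z)$ or $d(y,z)$ is $14$,}\\
8&\text{if $d(x,z)$ or $d(y,z)$ is $16$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{itemize}
\end{proposition}

\begin{proof}
As $|S|$ is even, $z_S=x_S$ if and only if $j$ is even. Both statements can now
be read off from Tables 1 and 2.
\end{proof}

\section{Weighting the positions}\label{coord}

In this section we prove the main case of Theorem \ref{sharp}.

\begin{proposition}\label{main}
Suppose that no distance exceeds $16$, and that $k$ is constant or $k\leq1$.
Then $M\leq256$.
\end{proposition}

The proof starts from the identity
\[
(X+Y+2Z)(x,y)=\tfrac14Z(x,y)\big(\langle x,y\rangle+8\big).
\]
It says that \eqref{nofar} comes from testing $Z$ against the vectors
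$(x,\sqrt8)\in\oR^{21}$. We stretch these vectors in the positions of $F(x)$,
which increases the inner products of the $16$-pairs.

\subsection{The vectors $t(x)$}

Let $b(x):=3$ if $k(x)\geq1$, and $b(x):=\frac{17}5$ if $k(x)=0$. Define
$\tau(x)\in\oR^{20}$ and $t(x)\in\oR^{21}$ by
\begin{align*}
\tau_i(x)&:=b(x)+[i\in F(x)],\qquad \gamma(x):=\sqrt{8b(x)^2+41k(x)},\\
t(x)&:=\big(\tau_1(x)x_1,\ldots,\tau_{20}(x)x_{20},\gamma(x)\big).
\end{align*}
Then $|\tau|^2=20b^2+28k$ and $|t|^2=28b^2+69k$. Let
\[
m:=\tfrac12\sum_x\sum_{S\in\SSS(x)}\sum_z[z_S\neq x_S].
\]
So $m$ counts the choices of a $16$-pair and a word of the opposite parity on its
agreement set. Finally, put
\begin{align*}
H&:=\sum_{x,z}Z(x,z)\langle t(x),t(z)\rangle+\tfrac{13}2\big(m+k\T Y\one\big),\\
\Psi&:=\tfrac1{16}\sum_x\big(35b(x)^2+91k(x)\big).
\end{align*}
We show that $M\Psi\leq H\leq256\Psi$. Since $\Psi>0$, this proves Proposition
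\ref{main}.

\subsection{The upper bound on $H$}

Let $x,z$ have agreement set $U$. Write $b,\gamma,k,F$ for the values at $x$, and
$b',\gamma',k',F'$ for those at $z$. By assumption, $k=k'$ or $\{k,k'\}=\{0,1\}$.
With $a:=|U\cap F|$, $a':=|U\cap F'|$, and $a'':=|U\cap F\cap F'|$ we have
\begin{align*}
\langle t(x),t(z)\rangle={}&\gamma\gamma'+bb'(2|U|-20)+b'(2a-4k)+b(2a'-4k')\\
&+2a''-|F\cap F'|.
\end{align*}
If $d(x,z)=16$, then $k=k'\geq1$ and $a=a'=a''=4$. Therefore
\begin{equation}\label{in16}
\langle t(x),t(z)\rangle=20+17k-|F\cap F'|\geq20+13k .
\end{equation}
If $d(x,z)=14$, then
\begin{equation}\label{in14}
\langle t(x),t(z)\rangle\geq\tfrac{13}2(k+a+k'+a').
\end{equation}
Indeed, for $k=k'=0$ both sides vanish. For $k=1$ and $k'=0$ the left side is
$\frac{17}5(\sqrt{904}-28+2a)\geq\frac{34}5(1+a)$. For $k=k'\geq1$ it is
\[
13k+6(a+a')+2a''+|F\setminus F'|,
\]
and both $a$ and $a'$ are at most $a''+|F\setminus F'|$, because $|F|=|F'|$.

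Let $L$ be the sum of $k+a$ over all ordered pairs $(x,z)$ at distance $14$. Sum
Proposition \ref{pair}(ii) over all $16$-pairs $\{x,y\}$ and all $z\neq x,y$. For
each of the two omitted words, $Y(x,z)+Y(y,z)=32$. So we obtain
\begin{equation}\label{L}
m+k\T Y\one-32\sum_xk(x)\leq2L+8\sum_xk(x)(k(x)-1).
\end{equation}
By \eqref{in14}, the pairs at distance $14$ contribute at most $-13L$ to the
first sum in $H$. This cancels the term $\frac{13}2\cdot2L$ coming from
\eqref{L}. With \eqref{in16} we get
\begin{align*}
H&\leq\sum_x\Big(20(28b^2+69k)-4k(20+13k)+\tfrac{13}2k(24+8k)\Big)\\
&=\sum_x(560b^2+1456k)=256\Psi .
\end{align*}

\subsection{The lower bound on $H$}\label{lower}

Apply \eqref{Z} to each coordinate of $t$. The last coordinate gives a
nonnegative term. For $u(x)=\tau_i(x)x_i$ we have
$\widehat u(S)=\widehat\tau_i(S\triangle\{i\})$. Dropping some squares gives
\[
64\sum_{x,z}Z(x,z)\langle t(x),t(z)\rangle\geq
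\sum_{i=1}^{20}\Big(7\,\widehat\tau_i(\emptyset)^2+E_2(\tau_i)
+\sum_{|S|=4,\ i\in S}\widehat\tau_i(S)^2\Big).
\]
Together with \eqref{Y}, this yields $H\geq H_0+H_2+H_4$, where
\begin{align*}
H_0&:=\tfrac7{64}\sum_{x,z}\langle\tau(x),\tau(z)\rangle+\tfrac{13}8M\sum_xk(x),\\
H_2&:=\tfrac1{64}\sum_{|S|=2}\Big(\sum_{i=1}^{20}\widehat\tau_i(S)^2
 +52\,\widehat k(S)\widehat\one(S)\Big),\\
H_4&:=\tfrac1{64}\sum_{|S|=4}\sum_{i\in S}\widehat\tau_i(S)^2+\tfrac{13}2m .
\end{align*}
We treat these in turn. Let $D:=\sum_{x,z}|F(x)\setminus F(z)|$.

\medskip\noindent{\em The term $H_0$.}
We have $|\tau(x)-\tau(z)|^2=|F(x)\triangle F(z)|$. This is clear if $b(x)=b(z)$.
Otherwise $\{k(x),k(z)\}=\{0,1\}$, and it reads
$4(\frac35)^2+16(\frac25)^2=4$. Hence
\begin{equation}\label{H0}
H_0=M\sum_x\Big(\tfrac7{64}|\tau(x)|^2+\tfrac{13}8k(x)\Big)-\tfrac7{64}D .
\end{equation}

\medskip\noindent{\em The term $H_2$.}
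Each summand is nonnegative. This needs proof only if
$\widehat k(S)\widehat\one(S)<0$. In that case $k$ is not constant, so $k\leq1$
and $\sum_i\tau_i=68-4k$. The Cauchy--Schwarz inequality and
$(p-q)^2\geq-4pq$ give
\[
\sum_i\widehat\tau_i(S)^2\geq\tfrac1{20}\big(68\,\widehat\one(S)-4\,\widehat k(S)\big)^2
\geq-\tfrac{272}5\,\widehat k(S)\widehat\one(S)\geq-52\,\widehat k(S)\widehat\one(S).
\]

\medskip\noindent{\em The term $H_4$.}
Let $\sigma_S$ be the sum of $x_S$ over all $x$ with $S\in\SSS(x)$. For $i\in S$,
the square $(\widehat\tau_i(S)-4\sigma_S)^2$ is nonnegative. So
\[
\tfrac1{64}\sum_{i\in S}\widehat\tau_i(S)^2\geq
\tfrac18\sigma_S\sum_{i\in S}\widehat\tau_i(S)-\sigma_S^2
=\sum_{x:\,S\in\SSS(x)}\ \sum_z x_Sz_S\,B(S,z),
\]
where
\[
B(S,z):=\tfrac12b(z)+\tfrac18|S\cap F(z)|-[S\in\SSS(z)].
\]
After adding $\frac{13}2m$, each triple $(x,S,z)$ with $S\in\SSS(x)$ contributes
$B=B(S,z)$ if $z_S=x_S$, and $\frac{13}4-B$ otherwise. With
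$r:=|S\setminus F(z)|$ there are three cases:
\[
\begin{array}{ll}
B=1,\ r=0&\text{if $S\in\SSS(z)$,}\\[1mm]
B=2-\frac r8&\text{if $S\notin\SSS(z)$ and $k(z)\geq1$,}\\[1mm]
B=\frac{17}{10},\ r=4&\text{if $k(z)=0$.}
\end{array}
\]
In each case, both $B$ and $\frac{13}4-B$ are at least $1+\frac r8$. The sets in
$\SSS(x)$ partition $F(x)$, so
\begin{equation}\label{H4}
H_4\geq M\sum_xk(x)+\tfrac18D .
\end{equation}

Adding \eqref{H0} and \eqref{H4}, and using $H_2\geq0$, we find
\[
H\geq M\sum_x\Big(\tfrac7{64}(20b^2+28k)+\tfrac{21}8k\Big)=M\Psi .
\]
This completes the proof of Proposition \ref{main}.\qed

\section{The other cases of Theorem \ref{sharp}}\label{rest}

Proposition \ref{main} gives (a). It also gives (b), unless every word is in a
$20$-pair or every word is in an $18$-pair. The next two propositions deal with
these cases and with (c).

\begin{proposition}
If every word is in a $20$-pair, then $M\leq192$. If every word is in an
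$18$-pair, then $M\leq213$.
\end{proposition}

\begin{proof}
In the first case, Tables 1 and 2 show that each row sum of $Y$ is at most $48$.
So $\frac14M^2\leq48M$ by \eqref{Y}.

In the second case, let $\{x,y\}$ be an $18$-pair with agreement set $S$. By the
tables,
\[
[z_S=x_S]+(Y+4Z)(x,z)+(Y+4Z)(y,z)
\]
is $80$ for $z\in\{x,y\}$, and is at most $0$ for all other $z$. The first term
sums over $z$ to $\frac12(M+x_S\widehat\one(S))$. Let $n_S$ be the number of
$18$-pairs with agreement set $S$. Summing over all $z$ and all $\frac12M$ pairs,
and using \eqref{Y} and \eqref{Z}, we obtain
\[
80M\geq\tfrac12M^2+\sum_{|S|=2}\Big(\tfrac18\widehat\one(S)^2-\tfrac12n_S|\widehat\one(S)|\Big)
\geq\tfrac12M^2-\tfrac12\sum_{|S|=2}n_S^2\geq\tfrac38M^2 .
\]
Hence $M\leq213$.
\end{proof}

\begin{proposition}
If $C$ is an orthogonal array of strength $3$, then $M\leq256$.
\end{proposition}

\begin{proof}
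A polynomial of degree at most $3$ has the same average on $C$ as on
$\{1,-1\}^{20}$. In particular, each row of $Y+2Z$ sums to $\frac14M$.

By \eqref{nofar} we may assume that there is a far pair $\{x,y\}$. Let $j=j(z)$
be as in Table 2. Let $\pi(j)$ be $\frac13j(j-2)(j-4)$, $1-j$, or $0$, according
as $d(x,y)$ is $16$, $18$, or $20$. Replacing $z$ by $-z$ changes the sign of
$\pi(j(z))$. So this polynomial has average $0$ on $\{1,-1\}^{20}$, and hence on
$C$. The tables give, for all $z\in C$,
\[
(Y+2Z)(x,z)+(Y+2Z)(y,z)\leq\pi(j(z))+64\,[z\in\{x,y\}].
\]
Summing over $z$ yields $\frac12M\leq128$.
\end{proof}

\section{Weighting the words}\label{words}

We now prove Theorem \ref{general}. If it fails, then by deleting words we may
assume $M=267$.

\subsection{The weights}

Let $C_{18}$ and $C_{20}$ be the sets of words in $18$-pairs and in $20$-pairs,
and call the other words {\em ordinary}. Put $g:=|C_{18}|$, $h:=|C_{20}|$, and
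$\ell:=\sum_xk(x)$. Define $\alpha,u:C\to\oR$ by
\[
(\alpha(x),u(x)):=
\begin{cases}
(\frac1{24}k(x),\,1)&\text{if $x$ is ordinary,}\\
(\frac13,\,1)&\text{if $x\in C_{18}$,}\\
(\frac12,\,\frac12)&\text{if $x\in C_{20}$,}
\end{cases}
\]
and let $p:=1+\alpha$ and $v:=1+2\alpha$. Then $\widehat u(\emptyset)=M-\frac12h$
and $\widehat p(\emptyset)=M+\delta$, where
$\delta:=\frac1{24}\ell+\frac13g+\frac12h$. Let
\[
T(x,z):=X(x,z)u(x)u(z)+Y(x,z)p(x)p(z)+2Z(x,z)v(x)v(z).
\]
By \eqref{X}, \eqref{Y}, and \eqref{Z},
\begin{equation}\label{Tlow}
\sum_{x,z}T(x,z)\geq\tfrac{19}{64}(M-\tfrac12h)^2+\tfrac14(M+\delta)^2
+\tfrac1{64}E_4(u)+\tfrac18E_2(p).
\end{equation}
We bound the left side from above. The distances $8$ and $12$ contribute nothing.

\subsection{Distances $0$, $16$, $18$, and $20$}

For ordinary $x$ we have
\[
T(x,x)=140+208\alpha+184\alpha^2=140+\tfrac{26}3k+\tfrac{23}{72}k^2 .
\]
Consider a $16$-pair $\{x,z\}$ with $k(x)=k$ and $k(z)=k'$. Since
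$(k-1)(k'-1)\geq0$,
\[
T(x,z)=4-\tfrac13(k+k')-\tfrac1{24}kk'\leq\tfrac{97}{24}-\tfrac38(k+k').
\]
So the terms of these two kinds add up to at most the sum, over all ordinary
words, of
\[
140+\tfrac{305}{24}k-\tfrac{31}{72}k^2\leq\tfrac{1151}8+\tfrac{81}8k,
\]
where we used $k^2\geq6k-9$. Next, $T(x,x)+T(x,y)$ equals $\frac{2033}9$ for an
$18$-pair $\{x,y\}$, and $146$ for a $20$-pair. The four distances therefore
contribute at most
\begin{equation}\label{Tfar}
\tfrac{1151}8(M-g-h)+\tfrac{81}8\ell+\tfrac{2033}9g+146h .
\end{equation}

\subsection{Distances $10$ and $14$}

Write $x\sim z$ if $d(x,z)\in\{10,14\}$. At distance $10$ we have
$T(x,z)\leq1-p(x)p(z)$. At distance $14$ neither word is in $C_{20}$, by Table 2,
and $T(x,z)=-\alpha(x)-\alpha(z)-5\alpha(x)\alpha(z)$. So
$T(x,z)\leq-\alpha(x)-\alpha(z)$ whenever $x\sim z$.

Let
\[
q(x,z):=\tfrac1{24}k(x)u(z)+\tfrac14[x\in C_{18}]\,p(z).
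\]
Then $q(x,z)\leq\alpha(x)$, except if $x\in C_{18}$ and $z\in C_{20}$. In that
case $q(x,z)+q(z,x)=\frac38<\alpha(x)+\alpha(z)$. Hence
\[
\sum_{x\sim z}T(x,z)\leq-2\sum_{x\sim z}q(x,z),
\]
where both sums are over ordered pairs.

Now apply Proposition \ref{pair}(i) to each far pair $\{x,y\}$, with agreement
set $S$. For a $16$-pair, the words with $z_S\neq x_S$ have total $u$-weight
$\frac12(\widehat u(\emptyset)-x_S\widehat u(S))$. For an $18$-pair, the words
$z\neq x,y$ with $z_S=x_S$ have total $p$-weight
$\frac12(\widehat p(\emptyset)+x_S\widehat p(S))-\frac83$. Let $n_S$ be the number
of far pairs with agreement set $S$. There are $\frac12\ell$ pairs at distance
$16$ and $\frac12g$ pairs at distance $18$, so
\begin{align*}
2\sum_{x\sim z}q(x,z)\geq{}&
\tfrac1{48}\ell(M-\tfrac12h)-\tfrac1{24}\sum_{|S|=4}n_S|\widehat u(S)|\\
&+\tfrac18g(M+\delta)-\tfrac23g-\tfrac14\sum_{|S|=2}n_S|\widehat p(S)| .
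\end{align*}
We use
\[
\tfrac1{24}n_S|\widehat u(S)|\leq\tfrac1{64}\widehat u(S)^2+\tfrac1{36}n_S^2,
\qquad
\tfrac14n_S|\widehat p(S)|\leq\tfrac18\widehat p(S)^2+\tfrac18n_S^2 .
\]
Distinct pairs with the same agreement set are disjoint, so
$n_S\leq\frac12(M-h)$ if $|S|=4$. Thus $\sum_{|S|=4}n_S^2\leq\frac14\ell(M-h)$.
Also $\sum_{|S|=2}n_S^2\leq\frac14g^2$. It follows that the distances $10$ and
$14$ contribute at most
\begin{equation}\label{Tmid}
\tfrac1{64}E_4(u)+\tfrac18E_2(p)-\tfrac1{72}\ell M+\tfrac1{288}\ell h
-\tfrac18g(M+\delta)+\tfrac23g+\tfrac1{32}g^2 .
\end{equation}

\subsection{Adding up}

Add \eqref{Tfar} and \eqref{Tmid}, and subtract the right side of \eqref{Tlow}.
The result is nonnegative, and the terms $E_4(u)$ and $E_2(p)$ cancel.
Substituting $M=267$ and $\ell=24\delta-8g-12h$ gives
\begin{align*}
0\leq{}&-\tfrac{36579}{64}+\big(\tfrac{41}2+\tfrac1{12}h\big)\delta-\tfrac14\delta^2
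+\tfrac{281}{64}h-\tfrac{89}{768}h^2\\
&-g\big(\tfrac{73}{36}+\tfrac1{36}h+\tfrac18\delta-\tfrac1{32}g\big).
\end{align*}
The second line is at most $0$, because $\delta\geq\frac13g$. The two terms with
$\delta$ in the first line add up to at most $(\frac{41}2+\frac1{12}h)^2$.
Rounding the coefficients upwards, we arrive at
\[
0\leq-151+8h-0.108\,h^2 .
\]
This is impossible, since $8^2<4\cdot151\cdot0.108$. Theorem \ref{general}
follows.\qed

\section*{References}
{\small
\begin{itemize}
\item[{[1]}] M.R. Best, A.E. Brouwer, F.J. MacWilliams, A.M. Odlyzko, N.J.A. Sloane,
Bounds for binary codes of length less than 25,
{\em IEEE Transactions on Information Theory} 24 (1978) 81--93.

\item[{[2]}] A.E. Brouwer, S.C. Polak,
Uniqueness of codes using semidefinite programming,
arXiv:1709.02195.

\item[{[3]}] P. Delsarte,
{\em An Algebraic Approach to the Association Schemes of Coding Theory},
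Philips Research Reports Supplements 10, 1973.

\item[{[4]}] D.C. Gijswijt, H.D. Mittelmann, A. Schrijver,
Semidefinite code bounds based on quadruple distances,
{\em IEEE Transactions on Information Theory} 58 (2012) 2697--2705;
arXiv:1005.4959.

\item[{[5]}] L. Lov\'asz,
On the Shannon capacity of a graph,
{\em IEEE Transactions on Information Theory} 25 (1979) 1--7.

\item[{[6]}] F.J. MacWilliams, N.J.A. Sloane,
{\em The Theory of Error-Correcting Codes},
North-Holland, Amsterdam, 1977.

\item[{[7]}] P.R.J. \"Osterg\aa rd,
The sextuply shortened binary Golay code is optimal,
{\em Designs, Codes and Cryptography} 87 (2019) 341--347.

\item[{[8]}] A. Schrijver,
New code upper bounds from the Terwilliger algebra and semidefinite programming,
{\em IEEE Transactions on Information Theory} 51 (2005) 2859--2866.
\end{itemize}
}

\end{document}
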